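\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{Irreducible Airy structures and a converse to topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
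\newcommand{\OO}{\mathcal{O}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Airy structures and spectral curves}

Kontsevich and Soibelman [KoSo] found that the topological recursion of Eynard and Orantin ([EynOr], abbreviated TR) is an instance of a construction in linear algebra. The input is an {\it Airy structure}. This is a vector space $V$ together with a Lie algebra $\g\simeq V^*$ of Hamiltonians of degree $\le 2$ on $W=V\oplus V^*$, whose common zeroes form a Lagrangian germ. The output, after quantization, is a wave function $\exp(\sum\hbar^{g-1}S_{g,n})$. The axioms do not mention a curve, and [KoSo] concludes that the spectral curve is a secondary object.

This raises the converse question. How many recursions do the axioms allow, and what singles out the one of Eynard and Orantin?

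The classification problem was taken up in [ABCO]. One cannot expect a list of all Airy structures, since they include all left-symmetric algebras. But, as in Lie theory, one can ask for the simple objects. In finite dimension Hadasz and Ruba [HaRu] showed that there are six Airy structures with a simple Lie algebra. The structures relevant to TR are infinite-dimensional. For those, the classification results of [BBCCN] and [BoKrSch] start from a given vertex algebra and its free field modules, hence from a given curve. In this paper we start from the axioms and produce the curve.

\subsection{The classification}

The quadratic parts of the Hamiltonians make $W$ a symplectic representation of $\g$. We call an Airy structure {\it irreducible} if this representation is topologically irreducible. Consider two conditions:
\begin{itemize}
\item[(P)] $\g$ is perfect, i.e. it has no non-zero continuous characters;
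\item[(S)] $W$ is an orthogonal direct sum of finitely many infinite-dimensional irreducible $\g$-modules.
\end{itemize}
Condition (P) is the one which makes a quantization unique. Both conditions hold for TR with simple ramification points and an arbitrary Bergman kernel. Here one takes the primitive Airy structure $V_{odd}$ of [KoSo], Section 3.5, which carries all the polydifferentials $\omega_{g,n}$. Nothing is assumed about gradings, growth, or the type of $\g$.

Let $\w=\C[[x]]\partial_x$ be the Witt algebra.

\begin{thm}\label{main}
An Airy structure over $\C$ which satisfies (P) and (S) is gauge equivalent to a finite direct sum of copies of the following two structures. In each of them the Lagrangian germ is the orbit of the point $p$.
\begin{itemize}
\item[(I)] $\g=\w$, \ $W=x^{1/2}\C(\!(x)\!)$, \ $p=x^{3/2}$.
\item[(II)] $\g=\w\ltimes sl_2[[x]]$, \ $W=Sym^3(\C u\oplus\C v)\otimes x^{1/2}\C(\!(x)\!)\,dx^{1/2}$,
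$$p=(x^{-1/2}u^3+x^{1/2}uv^2)\,dx^{1/2}.$$
\end{itemize}
Both are irreducible, satisfy (P), and have a unique quantization.
\end{thm}

Structure (I) belongs to the Airy curve $x=y^2$. Its wave function is the Witten--Kontsevich tau-function ([Wi], [Ko]). Structure (II) appears to be new. It defines a second recursion, in which the unknown is a binary cubic form whose coefficients are half-differentials. It is the only exception to the converse of the comparison theorem of [KoSo].

\begin{cor}\label{converse}
For an Airy structure satisfying (P) and (S) the following are equivalent:
\begin{itemize}
\item[1)] it is the primitive Airy structure of TR on a finite union of formal discs, with some formal Bergman kernel;
\item[2)] $S_{0,3}$ is a sum of cubes of linearly independent vectors;
\item[3)] $\g$ is a product of simple Lie algebras.
\end{itemize}
\end{cor}

In particular, the Witten--Kontsevich function is, up to gauge transformations, the only wave function of an irreducible infinite-dimensional Airy structure with a simple Lie algebra. Cartan's simple Lie algebras of vector fields in two or more variables carry no irreducible Airy structure.

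\subsection{Where the curve comes from}

The curve appears before (P) is used. We prove that every irreducible Tate module over a linearly compact Lie algebra, if it is neither discrete nor linearly compact, has the form $\C^d(\!(z)\!)$. The Lie algebra acts on it by matrix pseudodifferential operators in {\it one} variable. The proof resembles the construction of tidy subgroups in [Wil].

Condition (P) then makes the Lagrangian germ a cone. As in [HaRu], we use the element $J\in\g$ which acts on $p$ as the Euler vector field. The main difficulty is to show that its eigenspaces are finite-dimensional. After that $\g$ has linear growth, and the Cartan--Guillemin theorem shows that it is built from vector fields and currents on finitely many formal discs. A moment map estimate shows that the gauge algebra on each disc has rank at most one. This leaves (I) and (II).

The descriptions of modules in Sections 6.2 and 6.3 are close to known results on weight modules ([Ma], [XuLu], [BrLaLe]); we give direct proofs in the cases we need. Half-differentials with values in a symplectic representation, and in $Sym^3\C^2$ in particular, were used by Gaiotto [Ga] and Hitchin [Hi] to construct Lagrangians in moduli spaces of Higgs bundles.

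\subsection{Contents of the paper}

In Section 2 we restate the axioms in terms of representations and construct the two structures. Section 3 deals with Tate modules over an arbitrary linearly compact Lie algebra. In Section 4 we construct the grading, and in Section 5 we describe $\g$. The proofs of Theorem \ref{main} and Corollary \ref{converse} are completed in Section 6. In Section 7 we show that neither hypothesis can be dropped, and ask two questions.

We do not classify Airy structures which violate (P) or (S), and we do not know an enumerative meaning of the wave function of (II).

\section{Airy structures as representations}

\subsection{Airy data}

We work over $\C$. A {\it Tate space} is a topological vector space which has an open linearly compact subspace. Such subspaces are called {\it lattices}. Ideals and submodules of topological objects are always assumed closed.

Let $V$ be a discrete vector space. An Airy structure on $V$ is a family of Hamiltonians
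$$H_i=-y_i+\sum a_{ijk}q^jq^k+2\sum b_{ij}^kq^jy_k+\sum c_i^{jk}y_jy_k$$
which topologically span a Lie algebra $\g\simeq V^*$. We regard $W=V\oplus V^*$ as the space of linear functions. Thus $q^j\in V$, $y_i\in T:=V^*$, and the symplectic form $\omega$ is the Poisson bracket.

For $\xi\in\g$ let $\sigma(\xi)\in T$ be the linear part of $H_\xi$, and let $\xi$ act on $W$ by the bracket with the quadratic part. Then
$$\sigma([\xi,\eta])=\xi\sigma(\eta)-\eta\sigma(\xi).$$
The finiteness conditions on $a,b,c$ in [KoSo], Section 2.3, say that the action $\g\times W\to W$ is continuous. We use this in the following form. For any lattice $\Lambda$, the span of $\g\Lambda$ lies in a lattice, the stabilizer of $\Lambda$ is open in $\g$, and $\{w\,|\,\g w\subset\Lambda\}$ is open in $W$.

\begin{defn}
An {\bf Airy datum} consists of a linearly compact Lie algebra $\g$, a continuous symplectic representation of $\g$ on a Tate space $W$, and a continuous cocycle $\sigma:\g\to W$ which is a bijection onto a Lagrangian lattice $T$.
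\end{defn}

An Airy structure is the same as an Airy datum with a discrete Lagrangian complement $V$ to $T$, and a gauge transformation is a change of $V$ (see [KoSo], Section 2.1, and [ABCO]; the term is taken from [HaRu]). So we have to classify Airy data.

In these terms $S_{0,3}(\xi,\eta,\zeta)=\omega(\xi\sigma(\eta),\sigma(\zeta))$. A quantization is a continuous functional $\varepsilon=S_{1,1}$ on $\g$ such that
\begin{equation}\label{cocycle}
\varepsilon([\xi,\eta])=\tfrac12\,Tr(\gamma_\eta\alpha_\xi-\gamma_\xi\alpha_\eta),
\end{equation}
where $\alpha_\xi:T\to V$ and $\gamma_\xi:V\to T$ are the off-diagonal blocks of $\xi$. The cohomology class of the right hand side can be computed from any splitting of $W$ into a lattice and a discrete subspace.

When $\sigma(\xi)=\xi p$ for some $p\in W$, we denote the datum by $(\g,W,p)$. For any $p$ one has
\begin{equation}\label{isotropy}
\omega([\xi,\eta]p,p)=2\,\omega(\xi p,\eta p).
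\end{equation}

\subsection{The Airy curve}

Put $L_n=x^{n+1}\partial_x$ for $n\ge-1$. The Witt algebra acts irreducibly on $x^{1/2}\C(\!(x)\!)$ and preserves the form $\omega(\phi,\psi)=Res\,\phi\,d\psi$. For $p=x^{3/2}$ we have $L_np=\frac32x^{n+3/2}$, so $\xi\mapsto\xi p$ is a bijection onto the Lagrangian lattice $x^{1/2}\C[[x]]$. This is the datum (I).

Its Lagrangian germ is defined by the condition that $(\phi')^2$ has no pole. These are the quadratic residue constraints of [KoSo], Section 3.3, restricted to odd forms. By [KoSo], Sections 3.4 and 3.5, the datum has a unique quantization, and the gauge transforms of sums of $N$ copies of it are exactly the primitive Airy structures of TR on $N$ formal discs with a formal Bergman kernel.

\subsection{Binary cubic forms}

Let $e,f,h$ be the standard basis of $sl_2$, and let $(U,\Omega)$ be a $4$-dimensional symplectic representation of $sl_2$. Put
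$$\g=\w\ltimes sl_2[[x]],\qquad W=U\otimes x^{1/2}\C(\!(x)\!)\,dx^{1/2},\qquad\omega=Res\,\Omega.$$
We omit $dx^{1/2}$ from the notation, so $L_n$ acts as $x^{n+1}\partial_x+\frac{n+1}2x^n$. For $p\in W$ define Laurent series
$$\mu_X=\Omega(Xp,p)\quad(X\in sl_2),\qquad\Delta=\mu_h^2+4\mu_e\mu_f.$$

\begin{lmm}\label{index}
Suppose that $(cL_0+H)p=p$ for some $c\ne0$ and $H\in sl_2$.

a) If $(\g,W,p)$ is an Airy datum, then all $\mu_X$ lie in $\C[[x]]$ and $\ord\Delta=1$.

b) Conversely, suppose that all $\mu_X$ and $\Omega(p',p)$ lie in $\C[[x]]$, that $\ord\Delta=1$, and that $c>0$. Then $(\g,W,p)$ is an Airy datum.
\end{lmm}

{\it Proof.} Let $\g_+=x\C[[x]]\partial_x\ltimes sl_2[[x]]$, which has codimension one in $\g$. Let $T_+$ be the $\C[[x]]$-span of $p,ep,fp,hp$. The assumption on $p$ gives
$$(L_n+c^{-1}x^nH)\,p=(c^{-1}+n/2)\,x^np,\qquad n\ge0.$$
Hence $\xi\mapsto\xi p$ is injective on $\g_+$ if and only if all the numbers $c^{-1}+n/2$ are non-zero and the four generators of $T_+$ are independent. In that case $\g_+p=T_+$.

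Since $\Omega(Xp,Yp)=\frac12\mu_{[X,Y]}$, the Gram matrix of the four generators has Pfaffian $-\Delta/2$. If $\Delta\ne 0$, then $T_+^\perp$ is the $\C[[x]]$-lattice dual to $T_+$ with respect to $\Omega$. So $T_+$ is isotropic if and only if all $\mu_X$ lie in $\C[[x]]$, and then
$$\dim T_+^\perp/T_+=2\ord\Delta.$$

In a) the space $T_+$ has codimension one in a Lagrangian lattice, so this dimension equals $2$.

In b) we have $\omega(\xi p,p)=0$ for all $\xi$, so $\g p$ is isotropic by \eqref{isotropy}. The vector $p'$ has lower order in $x$ than $p$, so it is not in $T_+$. Thus $\xi\mapsto\xi p$ is injective, and $\g p=\C p'\oplus T_+$ is Lagrangian. $\blacksquare$

\medskip

Now let $U$ be the space of cubic forms in $u,v$, with $e=u\partial_v$, $f=v\partial_u$ and
$$\Omega(u^3,v^3)=3,\qquad\Omega(u^2v,uv^2)=-1.$$

\begin{prp}\label{existence}
For $p=x^{-1/2}u^3+x^{1/2}uv^2$ the triple $(\g,W,p)$ is an irreducible Airy datum. It satisfies (P) and has a unique quantization.
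\end{prp}

{\it Proof.} We have $(\frac43L_0+\frac13h)p=p$ and
$$\mu_e=-2x,\qquad\mu_f=-6,\qquad\mu_h=0,\qquad\Omega(p',p)=0.$$
So Lemma \ref{index} b) applies. A submodule of $W$ is stable under $L_0$ and $sl_2$, hence is spanned by some of the spaces $Ux^j$. The operators $\partial_x$ and $xe$ connect each of these spaces to its two neighbours, so $W$ is irreducible. Clearly $\g$ is perfect.

Compute the cocycle in \eqref{cocycle} using the splitting of $W$ into positive and negative powers of $x$. It vanishes on $\g_+\times\g_+$, because $\g_+$ preserves the positive part. By homogeneity with respect to $L_0$, only the pairs $(L_{-1},L_1)$ and $(L_{-1},xX)$ can contribute. The second gives a multiple of $Tr\,X=0$. Hence the cocycle is the coboundary of a multiple of the functional ``coefficient of $L_0$'', and a quantization exists. It is unique by (P). $\blacksquare$

\medskip

We record the first amplitudes. The nonzero values of $S_{0,3}$ are, up to symmetry,
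$$S_{0,3}(L_{-1},L_{-1},e)=-\tfrac12,\qquad S_{0,3}(L_{-1},L_{-1},xf)=\tfrac32,\qquad S_{0,3}(f,f,f)=18,$$
\begin{equation}\label{cubic}
S_{0,3}(L_{-1},f,h)=-6,\qquad S_{0,3}(L_{-1},f,L_0)=\tfrac32.
\end{equation}
Indeed, $p$ has weight $3/4$ for $L_0+h/4$, so the weights of the three arguments must add up to $-3/2$. Modulo its kernel, $S_{0,3}$ is the structure tensor of the Frobenius algebra $\C[t]/(t^4)$.

As a gauge one can take the span $V$ of $x^ju^3,\,x^juv^2$ with $j\le-3/2$ and of $x^ju^2v,\,x^jv^3$ with $j\le-1/2$. Then \eqref{cocycle} and the recursion of [KoSo], Section 2.5, give
$$S_{1,1}(L_0)=\tfrac14,\qquad S_{1,1}(h)=-1,\qquad S_{2,1}(xe)=\tfrac3{16}.$$

\section{Tate modules and pseudodifferential operators}

In this section $\g$ is any linearly compact Lie algebra, and $M$ is a Tate space with a continuous action of $\g$.

\subsection{Expanding elements}

\begin{defn}
An element $\partial\in\g$ is {\bf expanding} on $M$ if it acts bijectively and there are lattices $G^k$, $k\in\Z$, with union $M$ and intersection $0$, such that
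$$G^k\subset G^{k+1}=\partial G^k,\qquad\g\,G^k\subset G^{k+1}.$$
\end{defn}

In this case put $z=\partial^{-1}$ and choose a complement $U$ to $G^{-1}$ in $G^0$. Then $U$ is finite-dimensional and $M=U(\!(z)\!)$.

\begin{thm}\label{expanding}
Let $M$ be irreducible, and neither discrete nor linearly compact. Let $\Lambda\subset M$ be a lattice, and let $\xi_1,\dots,\xi_r$ span $\g$ modulo the stabilizer of $\Lambda$. Then one of the $\xi_i$ is expanding on $M$.
\end{thm}

{\it Proof.} Put $F^0=\Lambda$ and $F^{k+1}=F^k+\g F^k$. These are lattices, and the stabilizer of $\Lambda$ preserves each of them. Their union is an open submodule, hence equals $M$.

The $\xi_i$ induce operators of degree one on $\bigoplus_{k\ge1}F^k/F^{k-1}$. These operators commute, because $[\xi_i,\xi_j]\in\g$, and they generate the whole space from the finite-dimensional space $F^1/F^0$. The whole space is infinite-dimensional, since $M$ is not linearly compact. So for one of the $\xi_i$, which we call $\partial$, there is $w_0\in F^1$ with $\partial^Nw_0\notin F^N$ for all $N$.

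For $k\in\Z$ define
$$E^k=\{w\in M\,|\,\partial^Nw\in F^{k+N}\mbox{ for all large }N\}.$$
These subspaces are open, they increase with $k$, and their union is $M$. The formula
\begin{equation}\label{leibniz}
\partial^N\xi=\sum_j\binom Nj(\ad\partial)^j(\xi)\,\partial^{N-j}
\end{equation}
shows that $\g E^k\subset E^{k+1}$. Indeed, for $w\in E^k$ and large $N$, all the vectors $w,\partial w,\dots,\partial^Nw$ lie in $F^{k+N}$. The intersection of the $E^k$ is a submodule which does not contain $w_0$, so it is zero. By definition, $\partial$ induces injective maps $E^k/E^{k-1}\to E^{k+1}/E^k$. In particular $\partial$ is injective on $M$.

The lattices $E^k\cap\Lambda$ have zero intersection. By linear compactness they form a basis of neighbourhoods of zero. So for $k\ll0$ the algebra $\g$ maps $E^k\cap\Lambda$ into $\Lambda$, and hence into $E^{k+1}\cap\Lambda$. Put $G^k=E^k\cap\Lambda$ for such $k$. The maps
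$$\partial:G^k/G^{k-1}\to G^{k+1}/G^k$$
are injective, and these spaces are finite-dimensional. Their dimensions therefore stabilize as $k\to-\infty$, and the maps are bijective for all $k\le k_0$, say. By completeness $\partial G^k=G^{k+1}$ for $k\le k_0$.

Now redefine $G^k=\partial^{k-k_0}G^{k_0}$ for $k>k_0$. These are increasing lattices. Moving $\xi$ to the right through the powers of $\partial$, as in \eqref{leibniz}, we get $\xi G^k\subset G^{k+1}$ for all $k$. The union of the $G^k$ is an open submodule. It is non-zero since $M$ is not discrete, so it equals $M$. Hence $\partial$ is surjective as well. $\blacksquare$

\medskip

The lattices $G^k$ were built from $\Lambda$ and $\partial$ only. So if $\g$ and $M$ are graded, $\Lambda$ is a graded subspace and $\partial$ is homogeneous, then the $G^k$ are graded.

\subsection{The algebra of operators}

Let $M=U(\!(z)\!)$ with $\dim U=d$, $\partial=z^{-1}$ and $G^k=z^{-k}U[[z]]$. Denote by $\EE(m)$ the space of operators $P$ on $M$ such that
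$$(\ad\partial)^j(P)\,G^k\subset G^{k+m}\qquad\mbox{for all }j\ge0,\ k\in\Z.$$
The union $\EE$ of these spaces is an algebra. If $\partial\in\g$ is expanding, then $\g$ acts by operators from $\EE(1)$. Put $\tau=z^2\frac d{dz}$, so that $[\partial,\tau]=1$.

\begin{prp}\label{pdo}
Every $P\in\EE(m)$ has a unique expansion
$$P=\sum_{l\ge-m,\ j\ge0}z^l\,a_{lj}\,\tau^j,\qquad a_{lj}\in End(U).$$
Thus $\EE$ is the algebra of $d\times d$ matrices over $\C[[\tau]](\!(\partial^{-1})\!)$. It embeds into the matrix algebra over the division ring $\C(\!(\tau)\!)(\!(\partial^{-1})\!)$ of formal pseudodifferential operators.
\end{prp}

{\it Proof.} An operator $P\in\EE(m)$ induces maps $G^k/G^{k-1}\to G^{k+m}/G^{k+m-1}$. They commute with $\partial$, because $[\partial,P]\in\EE(m)$. So they are given by one element $s(P)\in End(U)$. Put $P_j=s((\ad\partial)^jP)$. Then $P\in\EE(m-1)$ if and only if all $P_j$ vanish.

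The series $\partial^m\sum_jP_j\tau^j/j!$ converges, since $\tau G^k\subset G^{k-1}$. It lies in $\EE(m)$ and has the same coefficients $P_j$ as $P$. Subtracting it and repeating the argument gives existence and uniqueness. $\blacksquare$

\medskip

We will use this through Jacobson's form of Engel's theorem [Ja]. We recall its proof.

\begin{lmm}\label{engel}
Let $\NN\subset\EE$ be a set of nilpotent operators which is closed under commutators. Then any product of $d$ elements of $\NN$ is zero.
\end{lmm}

{\it Proof.} By Proposition \ref{pdo} we may treat $\NN$ as a set of endomorphisms of a $d$-dimensional space $X$ over a division ring. By induction on $d$ it suffices to find a non-zero vector killed by $\NN$. Among the non-zero common kernels of subsets of $\NN$ choose one, $K$, of minimal dimension. Put $\NN_0=\{a\in\NN\,|\,aK=0\}$.

By induction applied to $X/K$, long products of elements of $\NN_0$ vanish. So do long commutators $[a_1,[a_2,\dots[a_n,b]\dots]]$ with $a_i\in\NN_0$. If $\NN\ne\NN_0$, there is therefore $b\in\NN-\NN_0$ with $[\NN_0,b]\subset\NN_0$. Then $bK\subset K$. Since $b$ is nilpotent, $K\cap Ker\,b$ is a smaller non-zero common kernel, a contradiction. $\blacksquare$

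\section{The Euler element}

From now until the end of Section 6 we fix an Airy datum satisfying (P) and (S). A {\it summand} means one of the irreducible modules in (S). A summand is self-dual and infinite-dimensional, so it is neither discrete nor linearly compact, and Theorem \ref{expanding} applies to it. We denote by $\g_M$ the image of $\g$ in $End(M)$.

\subsection{The Lagrangian germ is a cone}

\begin{prp}
There is $p\in W$ such that $\sigma(\xi)=\xi p$ for all $\xi$. There is a unique $J\in\g$ such that $Jp=p$.
\end{prp}

{\it Proof.} Let $\sigma_M$ be the component of $\sigma$ in a summand $M$, and let $\partial$ be expanding on $M$. Put $p_M=\partial^{-1}\sigma_M(\partial)$. The cocycle $\sigma'(\xi)=\sigma_M(\xi)-\xi p_M$ vanishes on $\partial$, so $\sigma'([\partial,\xi])=\partial\sigma'(\xi)$. Its image lies in some $G^k$ and is stable under $\partial$, hence it is zero. Take $p=\sum p_M$.

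Since $T=\g p$ is isotropic, $\xi\mapsto\omega(\xi p,p)$ is a character by \eqref{isotropy}. It vanishes by (P). So $p\in T^\perp=T$. $\blacksquare$

\medskip

In particular $\g$ acts faithfully on $W$. We have
\begin{equation}\label{euler}
J(\xi p)=(\xi+[J,\xi])\,p.
\end{equation}
So $J$ preserves $T$, the lattices $T+\g T+\dots+\g^kT$, and their orthogonals. The former exhaust $W$, because their union meets every summand. The latter then form a basis of neighbourhoods of zero.

Consequently $W$ and $\g$ decompose topologically into generalized eigenspaces $W_\mu$ of $J$ and $\g_\lambda$ of $\ad J$. We call $\mu$ and $\lambda$ {\it weights}. Every closed $J$-stable subspace is graded. We have $\g_\lambda W_\mu\subset W_{\lambda+\mu}$, the form $\omega$ pairs $W_\mu$ with $W_{-\mu}$, and \eqref{euler} gives
\begin{equation}\label{shift}
\g_\lambda\simeq\g_\lambda p=T\cap W_{\lambda+1}.
\end{equation}

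\subsection{Weight spaces are finite-dimensional}

Let $M$ be a summand. Apply Theorem \ref{expanding} to $\Lambda=T\cap M$ and to homogeneous $\xi_i$. We get a homogeneous expanding element $\partial$, whose weight we denote by $-c_M$. We can choose $U$ graded. Then $z$ and $\tau$ have weight $c_M$, and there are two cases.

If $c_M=0$, then $M=U(\!(z)\!)$ has finitely many weights, and each of them has infinite multiplicity in $T\cap M$.

If $c_M\ne0$, the weight spaces of $M$ are finite-dimensional. So are those of $\g_M$. Indeed, for an element of weight $\lambda$ the coefficient $a_{lj}\in End(U)$ in Proposition \ref{pdo} has weight $\lambda-(l+j)c_M$, and $l\ge-1$, $j\ge0$. This also shows that the weights of $\g_M$ lie in finitely many progressions $\lambda_0+c_M\Z_{\ge0}$.

\begin{prp}\label{nonzero}
For every summand $c_M\ne0$.
\end{prp}

{\it Proof.} Let $W'$ be the sum of the summands with $c_M=0$, and $W''$ the sum of the others. Suppose that $W'\ne0$. Its set of weights $\Sigma$ is finite and $\Sigma=-\Sigma$. Put $m=\max\re\Sigma$.

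Let $\fb$ be the ideal of elements acting by zero on $W''$. Since $\fb p\subset W'$, the weights of $\fb$ lie in $\Sigma-1$. All of them occur: for $\lambda\in\Sigma-1$ the space $\g_\lambda$ is infinite-dimensional by \eqref{shift}, while its image in $End(W'')$ is finite-dimensional. So the real parts of the weights of $\fb$ lie in $[-m-1,m-1]$, and the sum $\fn$ of the $\fb_\lambda$ with $\re\lambda=-m-1$ is non-zero. We show that this asymmetry contradicts irreducibility.

Let $\xi\in\fn$. Comparing weights we find $\xi^2=0$ on $W$, and $[\xi,[\xi,\zeta]]=0$ for all $\zeta\in\fb$. Hence $\fn$ is contained in
$$\NN=\{\xi\in\fb\,|\,\xi^2=0,\ \xi\,\fb\,\xi=0\}.$$
Its elements are sandwiches in the sense of Kostrikin [Kos].

The set $\NN$ is closed under commutators. Indeed, let $\xi,\eta\in\NN$ and $\zeta\in\fb$. Every term of $[\xi,\eta]^2$ is zero. We have $\xi\eta\zeta\eta\xi=0$, and $\xi[\eta,\zeta]\xi=0$ gives $\xi\eta\zeta\xi\eta=\xi\zeta\eta\xi\eta=0$. The same holds with $\xi$ and $\eta$ interchanged, so $[\xi,\eta]\zeta[\xi,\eta]=0$.

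Let $\eta\in\g_\lambda$ with $\re\lambda>0$. Then $\eta$ is nilpotent on $W'$, and conjugation by $\exp(s\eta)$, $s\in\C$, preserves $\fb$ and $\NN$. So the linear span of $\NN$ is stable under $\ad\eta$. The space $\fn$ is stable under all $\g_\lambda$ with $\re\lambda\le0$. By the Poincar\'e--Birkhoff--Witt theorem, the smallest $\ad\g$-stable subspace $I\supset\fn$ lies in the span of $\NN$.

By Lemma \ref{engel}, the common kernel of $I$ in any summand of $W'$ is non-zero. It is a submodule, hence the whole summand. Thus $\fn$ acts by zero on $W$, which contradicts faithfulness. $\blacksquare$

\section{The Lie algebra of the Airy structure}

We write $M^{fin}$, $\g^{fin}$, etc. for the algebraic direct sum of the weight spaces. When a summand $M$ is fixed, we call the weight divided by $c_M$ the {\it degree}. Thus $\partial$ has degree $-1$. Inequalities between degrees refer to their real parts. We know the following.
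\begin{itemize}
\item[(i)] $M^{fin}=U[z,z^{-1}]$ has no graded $\g^{fin}$-submodules other than $0$ and itself.
\item[(ii)] There is $b>0$ such that all degrees of $\g_M$ are $\ge-b$. In particular $\ad\partial$ is locally nilpotent on $\g_M^{fin}$.
\item[(iii)] The part of $\g_M$ of degree $\le N$ has dimension $O(N)$.
\end{itemize}
To see (iii), note that by Proposition \ref{nonzero} the weights of $W$ of absolute value $\le N$ have total multiplicity $O(N)$. By \eqref{shift} the same is true for $\g$, and the weights of $\g_M$ lie in finitely many progressions with step $c_M$.

\subsection{Finite length}

\begin{lmm}\label{length}
The lengths of chains of ideals in $\g$ are bounded.
\end{lmm}

{\it Proof.} Since $\g\subset\prod\g_M$, it suffices to treat $\g_M$. Let $Q\ne0$ be a quotient of two ideals of $\g_M$.

Suppose that for some $s$ it has a component of degree $\le s$, but none with degree in $(s,s+b]$. By (ii) the part of degree $>s$ is a submodule, and the quotient is non-zero and finite-dimensional. The trace of $J$ on this quotient is zero by (P). So $Q$ has a component of degree $\le0$.

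If there is no such $s$, the part of $Q$ of degree $\le N$ has dimension at least $N/b-O(1)$. By (iii), a chain of ideals has a bounded number of quotients of either kind. $\blacksquare$

\subsection{Abelian ideals}

The next lemma is used here and in Section 6.3.

\begin{lmm}\label{commutative}
Let $\fp\subset\g_M^{fin}$ be a graded subalgebra containing $\partial$, and $\fa\subset\fp$ a graded abelian ideal. Let $P\subset M^{fin}$ be a non-zero graded $\fp$-submodule with $\partial P=P$ which has no proper non-zero graded submodules. Let $R\subset End(P)$ be the unital algebra generated by $\fa$.

Then every non-zero homogeneous element of $R$ is bijective on $P$. The algebra $R'$ obtained by adjoining their inverses is either $\C$ or $\C[y,y^{-1}]$, with $y$ homogeneous of positive degree.
\end{lmm}

{\it Proof.} The algebra $R$ is commutative, and $\fp$ acts on it by derivations. In characteristic zero derivations preserve the nilradical. The common kernel of the nilradical is therefore a graded submodule. It is non-zero by Lemma \ref{engel}, applied to the closure of $P$. So $R$ has no non-zero nilpotent elements.

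Let $r\in R$ be homogeneous. The identity
\begin{equation}\label{derivation}
r^k\xi=\xi r^k-k\,[\xi,r]\,r^{k-1},\qquad\xi\in\fp,
\end{equation}
shows that the vectors killed by powers of $r$ form a submodule. So $r$ is either injective or locally nilpotent.

Suppose that $r\ne0$ is locally nilpotent. Take $w\ne0$ with $rw=0$, write $w=\partial w_1$, and let $k\ge1$ be minimal with $r^kw_1=0$. Then \eqref{derivation} gives $[\partial,r]\,r^{k-1}w_1=0$. So $[\partial,r]$ is not injective, hence is locally nilpotent too. By (ii) we may therefore assume that $[\partial,r]=0$. Then $r$ is an endomorphism of a finitely generated $\C[z,z^{-1}]$-module, so it is nilpotent. This is a contradiction. Thus all non-zero homogeneous $r$ are injective.

The degrees of $P$ form finitely many cosets of $\Z$, and the dimension of the components is constant on each coset. An injective homogeneous operator permutes the cosets and does not decrease this dimension. Hence it is bijective. It also follows that the degrees of $R'$ form a subgroup of $\frac1n\Z$ for some $n$.

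Finally, an element of $R'$ of degree zero has an eigenvector in $P$. Subtracting the eigenvalue we get a non-injective element, which must be zero. So the components of $R'$ are at most one-dimensional. $\blacksquare$

\begin{prp}\label{noabelian}
The Lie algebra $\g$ has no non-zero abelian ideals.
\end{prp}

{\it Proof.} Otherwise some $\g_M$ has an abelian ideal $\fa\ne0$. Apply Lemma \ref{commutative} to $\fp=\g_M^{fin}$, $\fa^{fin}$ and $P=M^{fin}$. Taking adjoints with respect to $\omega$ is an involution of $R'$ which preserves degrees and acts by $-1$ on $\fa^{fin}$. Hence $R'=\C[y,y^{-1}]$, the adjoint of $y$ is $-y$, and $\fa^{fin}$ is spanned by some odd powers of $y$.

A homogeneous element of $\g$ acts on $R'$ by a derivation which commutes with the involution, that is, by a multiple of $y^{2k+1}\partial_y$. No power of $y^{2k+1}\partial_y$ kills an odd power of $y$. Since the degrees of $\fa$ are bounded below, only $k\ge0$ occurs. Then the coefficient of $y\partial_y$ is a continuous character of $\g$. It does not vanish on $J$, which contradicts (P). $\blacksquare$

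\subsection{Formal discs}

Put $\OO_m=\C[[t_1,\dots,t_m]]$. We use the following classical result (see [Gu], and also [BaDAKac], Section 6, and [FaKac], Section 2).

\begin{thm}[Cartan, Guillemin]
Let $\g$ be a linearly compact Lie algebra over $\C$ with the descending chain condition on ideals, and let $\fa$ be a non-abelian minimal ideal. Then $\fa\simeq S\widehat\otimes\OO_m$ with $S$ simple. One has
$$Der(\fa)=Der(\OO_m)\ltimes(Der(S)\widehat\otimes\OO_m),$$
and the image of $\g$ in $Der(\OO_m)$ is transitive. The algebra $S$ is either finite-dimensional, or one of Cartan's transitive algebras $W_n,S_n,H_n,K_n$ of formal vector fields in $n$ variables. In the second case $Der(S)$ also consists of vector fields in these variables.
\end{thm}

By Lemma \ref{length} and Proposition \ref{noabelian} it applies to every minimal ideal of our $\g$. Put $n=0$ if $S$ is finite-dimensional.

\begin{lmm}\label{minimal}
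A minimal ideal of $\g$ is isomorphic to $\w$, $S$ or $S[[t]]$, where $S$ is simple and finite-dimensional.
\end{lmm}

{\it Proof.} The ideal $\fa$ embeds into some $\g_M$. View its elements as vector fields (if $n>0$) or as $S$-valued functions (if $n=0$) on the formal polydisc of dimension $n+m$. The algebra $\g$ acts on this polydisc transitively.

The elements of $\fa$ which vanish at the origin form an open subspace, so they include all elements of degree $\ge N_0$ for some $N_0$. By (ii), an element of degree $\ge N_0+jb$ still vanishes at the origin after at most $j$ brackets with $\g$. By transitivity its $j$-jet is zero. So by (iii) the space of $j$-jets of $\fa$ has dimension $O(j)$. This dimension grows like $j^{n+m}$, hence $n+m\le1$. $\blacksquare$

\begin{prp}\label{structure}
There are a finite set $Ram$, finite-dimensional semisimple Lie algebras $\fk_0$ and $\fk_\alpha$, $\alpha\in Ram$ (possibly zero), and a finite product $\fl$ of copies of $sl_2$ and $\w$, such that
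$$\g=\fk_0\times\Big(\fl\ltimes\bigoplus_{\alpha\in Ram}\fk_\alpha[[t]]\Big)$$
and the following holds.

a) Each $\alpha$ determines a simple factor $\fl_\alpha$ of $\fl$, realized as $\C[[t]]\partial_t$ or as the span of $\partial_t,t\partial_t,t^2\partial_t$. The algebra $\fl$ acts on $\fk_\alpha[[t]]$ through $\fl_\alpha$. Every simple factor occurs, and a factor $\w$ occurs for exactly one $\alpha$. If $\fl_\alpha\simeq sl_2$ then $\fk_\alpha\ne0$.

b) The element $J$ lies in the abelian subalgebra $\ft$ spanned by the elements $t\partial_t\in\fl_\alpha$ and by Cartan subalgebras of $\fk_0$ and the $\fk_\alpha$. The algebra $\ft$ acts semisimply on $W^{fin}$.

c) Let $\delta_\alpha\in\ft^*$ be the weight of the variable $t$ attached to $\alpha$. Then $\delta_\alpha(J)\ne0$, and $\delta_\alpha$ is not a positive multiple of $\delta_\beta$ for $\beta\ne\alpha$.
\end{prp}

{\it Proof.} There are finitely many minimal ideals $\fa_i$. Their common centralizer is an ideal containing no minimal ideal, so it is zero. Hence
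$$\bigoplus\fa_i\subset\g\subset\bigoplus Der(\fa_i).$$
Let $D$ be the semisimple part of $\ad J$. The grading of $\fa_i$ comes from a torus in its proalgebraic group of automorphisms. By conjugacy of maximal tori we can choose the isomorphisms in Lemma \ref{minimal} so that $D$ acts on $\fa_i$ as $c_it\partial_t$, as $\ad H_i$, or as $c_it\partial_t+\ad H_i$ respectively. Here $H_i$ lies in a Cartan subalgebra of $S$. We have $c_i\ne0$, because weight spaces are finite-dimensional.

For each infinite-dimensional $\fa_i$, the algebra $Der(\fa_i)$ is $\w$ or $\w\ltimes\fa_i$. Let $\fl$ be the intersection of $\g$ with the product of these copies of $\w$. Then $\g$ is the semidirect product of $\fl$ and the minimal ideals of types $S$ and $S[[t]]$.

The projection of $\fl$ to each copy of $\w$ is graded, transitive and perfect. So it is $\w$ or the span of $\partial_t,t\partial_t,t^2\partial_t$. Thus $\fl$ is a subdirect product of simple Lie algebras. It is therefore a product of simple algebras, and each projection is an isomorphism on one factor and zero on the others.

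On each factor $D$ is inner, and it is given by an element whose non-zero projections are the $c_it\partial_t$. So $D=\ad J_0$ with $J_0\in\ft$, and the variable of each infinite-dimensional $\fa_i$ has a weight in $\ft^*$. Two such weights are proportional only if they belong to the same factor of $\fl$. Comparing the roots of this factor in the two realizations, we see that the weights are equal if the factor is $\w$, and equal up to sign if it is $sl_2$. When they are equal, the two realizations differ by a rescaling of $t$, and we identify the variables. Let $Ram$ index the distinct weights, and collect the minimal ideals accordingly. This gives a) and c).

The algebra $\ft$ preserves the finite-dimensional weight spaces of a summand $M$. Its common eigenvectors span a non-zero graded submodule, which is $M^{fin}$ by (i). The difference between $J_0$ and the semisimple part of $J$ on $M^{fin}$ commutes with $\g^{fin}$. It is a scalar by (i), and it is skew, so it is zero. Hence $J_0p=p$ and $J_0=J$. $\blacksquare$

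\section{Proof of the classification}

\subsection{Counting fields and constraints}

Define ideals $\fj_\alpha\subset\g$ and numbers $r_\alpha$ by
$$\fj_\alpha=\fl_\alpha\ltimes\fk_\alpha[[t]],\ r_\alpha=1\ \mbox{ if }\fl_\alpha\simeq\w;\qquad
\fj_\alpha=\fk_\alpha[[t]],\ r_\alpha=0\ \mbox{ if }\fl_\alpha\simeq sl_2.$$
Their sum is direct and has finite codimension in $\g$.

\begin{lmm}\label{count}
On each summand $M$ exactly one $\fj_\alpha$ acts non-trivially, and $\partial_t\in\fl_\alpha$ is expanding on $M$. Let $W^\alpha$ be the sum of the summands belonging to $\alpha$. Its dimension over $\C(\!(\partial_t^{-1})\!)$ is
\begin{equation}\label{rank}
d_\alpha=\dim\fk_\alpha+r_\alpha.
\end{equation}
\end{lmm}

{\it Proof.} The projection of $T=\g p$ to $M$ is infinite-dimensional, so some $\fj_\alpha$ acts non-trivially. Its image then has weights $n\delta_\alpha$ for all $n\ge1$.

By Theorem \ref{expanding} we can choose the expanding element $\partial$ to be a $\ft$-eigenvector, of weight $\beta$, say. Since $M^{fin}$ is finitely generated over $\C[\partial,\partial^{-1}]$, the $\ft$-weights of $M$ lie in finitely many cosets of $\Z\beta$. So do those of $\g_M$. Hence $\delta_\alpha$ is a rational multiple of $\beta$, and it is a negative multiple by (ii). By Proposition \ref{structure} c) this determines $\alpha$. The only elements of $\g_M$ whose weight is a negative multiple of $\delta_\alpha$ are the multiples of $\partial_t$. So $\partial_t$ is expanding.

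Now $\fj_\alpha p\subset W^\alpha$, and $\bigoplus\fj_\alpha p$ has finite codimension in $T$. So $\fj_\alpha p$ is a graded lattice in $W^\alpha$. Its part of degree $\le N$ has dimension $d_\alpha N+O(1)$. The corresponding dimension for $\fj_\alpha$ is $(\dim\fk_\alpha+r_\alpha)N+O(1)$. By \eqref{shift} the leading terms agree. $\blacksquare$

\medskip

In the next two subsections $\alpha$ is fixed, $L_n=t^{n+1}\partial_t\in\fl_\alpha$ and $\partial=L_{-1}$.

\subsection{A disc without currents}

\begin{lmm}\label{rankone}
If $\fk_\alpha=0$, then $\fl_\alpha=\w$ and $W^\alpha\simeq x^{1/2}\C(\!(x)\!)$ as a symplectic $\w$-module. The centralizer of $\fl_\alpha$ in $\g$ acts on it by zero.
\end{lmm}

{\it Proof.} We have $\fl_\alpha=\w$ by Proposition \ref{structure}, and $d_\alpha=1$ by \eqref{rank}. So $W^\alpha$ has a topological basis $w_\mu$, $\mu\in\mu_0+\Z$, with $L_0w_\mu=\mu w_\mu$ and $L_{-1}w_\mu=w_{\mu-1}$. An operator commuting with $L_0$ and $L_{-1}$ is a scalar, and a skew scalar is zero. This proves the last claim. Since $\fl_\alpha$ is a direct factor of $\g$, it acts irreducibly.

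Write $L_nw_\mu=P_n(\mu)w_{\mu+n}$. The relation $[L_{-1},L_n]=(n+1)L_{n-1}$ gives
$$P_1(\mu)=\mu(\mu+1)+a,\qquad P_2(\mu)=(\mu+1)^3+(3a-1)(\mu+1)+a'$$
with constants $a,a'$. The formulas for densities of weight $\nu$,
\begin{equation}\label{densities}
P_n(\mu)=(\mu+n\nu)(\mu-\nu+1)\cdots(\mu-\nu+n),
\end{equation}
define a representation for every $\nu$, with $a=\nu(1-\nu)$ and $a'=(1-2\nu)a$.

Apply the relation $6[L_2,[L_1,L_2]]-(\ad L_1)^3L_2=0$ to $w_\mu$. The result is polynomial in $a,a'$ and quadratic in $a'$. The coefficient of $a'^2$ comes from $6[z^2,[L_1,z^2]]=-48z^5$. For generic $a$ we know two distinct roots, given by $\nu$ and $1-\nu$. Hence the relation is
$$a'^2=a^2(1-4a).$$

The numbers $\omega_\mu=\omega(w_\mu,w_{-\mu})$ are non-zero. They satisfy $\omega_{\mu+1}=-\omega_\mu$ because $L_{-1}$ is skew, and $\omega_{-\mu}=-\omega_\mu$. So $\mu\in\frac12+\Z$, and $\omega$ is unique up to a scalar. Since $L_2$ is skew, $P_2(\mu)=-P_2(-\mu-2)$. Thus $a'=0$, and $a$ is $0$ or $1/4$.

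If $a=1/4$, then $P_1(-\frac12)=P_2(-\frac12)=P_2(-\frac32)=0$, and the $w_\mu$ with $\mu<0$ span a submodule. So $a=0$, and we can put $w_\mu=x^\mu/\Gamma(\mu+1)$. $\blacksquare$

\subsection{A disc with currents}

\begin{lmm}\label{spinors}
Let $M$ be a summand on which $\fk_\alpha$ acts non-trivially. Then
$$M\simeq U\otimes x^{1/2}\C(\!(x)\!)\,dx^{1/2},\qquad\omega=Res\,\Omega,$$
where $(U,\Omega)$ is a finite-dimensional symplectic representation of $\fk_0\times\fk_\alpha$ without $\fk_\alpha$-invariant vectors. The algebra $\fl_\alpha\ltimes\fk_\alpha[[t]]$ acts in the natural way, with $t=x$.
\end{lmm}

{\it Proof.} By Lemma \ref{count} we have $\g_M=\fs\times(\fl_\alpha\ltimes\fk[[t]])$, where $\fk\ne0$ is the image of $\fk_\alpha$ and $\fs$ is finite-dimensional semisimple. The algebra $\fs\times\fk$ commutes with $\partial$ and $L_0$. So $M^{fin}$ is a sum of finite-dimensional modules over it, with finitely many weights.

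Let $\lambda$ be a maximal weight and $P\subset M^{fin}$ its weight space. Let $\fh'\subset\fs$ and $\fh\subset\fk$ be the Cartan subalgebras. By the Poincar\'e--Birkhoff--Witt theorem, $P$ is irreducible over
$$\fp=\fl_\alpha^{fin}\ltimes(\fh'\oplus\fh[t]),$$
and $M^{fin}$ is the unique irreducible module with highest weight space $P$. Since $\fk$ acts non-trivially, there is $H\in\fh$ with $\lambda(H)=1$.

Let $x$ be the operator $Ht$ on $P$. Then $[\partial,x]=1$. By Lemma \ref{commutative} it is bijective, and for $H_1\in\fh$ the element $H_1t^n$ acts as a multiple of $x^n$. Applying $(\ad\partial)^n$ we find that the multiple is $\lambda(H_1)$. In particular $[L_n,x]=x^{n+1}$.

The operator $\Theta=L_0-x\partial$ commutes with $x$, $\partial$ and $L_0$, so it has finitely many eigenvalues. Let $\nu$ be one with maximal real part. For $L_n\in\fl_\alpha$, $n\ge0$, put
$$N_n=L_n-x^{n+1}\partial-(n+1)x^n\Theta.$$
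Then $N_0=0$, and for $n\ge1$ we have $[x,N_n]=0$ and $[\partial,N_n]=(n+1)N_{n-1}$. Therefore
$$[\Theta,N_n]=nN_n-(n+1)\,xN_{n-1}.$$
Since $\nu+n$ is not an eigenvalue, induction on $n$ shows that all $N_n$ vanish on the $\nu$-eigenspace of $\Theta$. Take an eigenvector $w$ of $L_0$ in this eigenspace. The vectors $x^jw$, $j\in\Z$, span a $\fp$-submodule. So $P\simeq x^a\C[x,x^{-1}]\,dx^\nu$ for some $a$, and $a\notin\Z$ because $\partial$ is bijective.

Let $U$ be the irreducible $(\fs\times\fk)$-module with highest weight $\lambda$. Then $U\otimes P$, with $t$ acting as $x$, is an irreducible $\g_M^{fin}$-module with highest weight space $P$. Hence $M^{fin}\simeq U\otimes P$.

It remains to use $\omega$. For bases $X_i,X^i$ of $\fk$ dual under the Killing form, $\sum(X_it)X^i$ and its adjoint $\sum X^i(X_it)$ are the same non-zero multiple of $x$. So $x$ is self-adjoint. The adjoint of the scalar $\Theta=\nu$ is then $-L_0+\partial x=1-\nu$, which gives $\nu=1/2$. The spectrum of $L_0$ is symmetric, so $2a\in\Z$, and we may take $a=1/2$.

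Finally, $\omega(u_1x^i,u_2x^j)$ depends on $i,j$ only through $i+j$, and it vanishes unless $i+j=-1$. So $\omega=Res\,\Omega$ for an invariant symplectic form $\Omega$ on $U$. $\blacksquare$

\begin{prp}\label{moment}
If $\fk_\alpha\ne0$, then $\fl_\alpha=\w$, $\fk_\alpha=sl_2$, and
$$W^\alpha=U\otimes x^{1/2}\C(\!(x)\!)\,dx^{1/2},$$
where $U$ is $Sym^3\C^2$ or $\C^2\oplus\C^2$.
\end{prp}

{\it Proof.} Let $U$ be the direct sum of the spaces given by Lemma \ref{spinors}, over all summands on which $\fk_\alpha$ acts non-trivially. Then $\dim U\le d_\alpha$.

The map $X\mapsto Xp$ on $\fk_\alpha[[x]]$ is injective and $\C[[x]]$-linear. So some maximal minor of the map $\fk_\alpha\to U$, $X\mapsto Xu$, is a non-zero polynomial in $u\in U$. Choose $u$ for which this map is injective. Its transpose is the differential at $u$ of the moment map $\Phi:U\to\fk_\alpha^*$, which is therefore surjective. The differential sends $\fk_\alpha u$ to the tangent space of the coadjoint orbit of $\Phi(u)$. A coadjoint orbit has codimension at least the rank, so by \eqref{rank}
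$$1\le rank\,\fk_\alpha\le\dim U-\dim\fk_\alpha\le d_\alpha-\dim\fk_\alpha=r_\alpha\le1.$$
All these inequalities are equalities. So $r_\alpha=1$, $\fk_\alpha=sl_2$ and $\dim U=d_\alpha=4$. Since $U$ has no invariant vectors, it is one of the two modules listed. $\blacksquare$

\subsection{The base point}

{\it Proof of Theorem \ref{main}.} The last assertion was established in Section 2.

By Lemma \ref{rankone} and Proposition \ref{moment}, every $\fl_\alpha$ is $\w$. So $\g=\fk_0\times\prod\fj_\alpha$. The algebra $\fk_0$ acts on $W^\alpha$ either by zero or through the centralizer of $sl_2$ in $sp(U)$. This centralizer is $0$ or $so_2$, and $\fk_0$ is semisimple, so $\fk_0=0$ by faithfulness. The datum is thus the direct sum of Airy data $(\fj_\alpha,W^\alpha,p_\alpha)$. We treat one of them and drop the index. We have $J=cL_0+H$ with $c\ne0$ and $H$ in the Cartan subalgebra of $\fk$.

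Let $\fk=0$. Then $p$ is a multiple of some $x^\mu$, and $\g p=x^{\mu-1}\C[[x]]$. This lattice is Lagrangian only for $\mu=3/2$. Rescaling $x$ we get the datum (I).

Let $\fk=sl_2$. By Lemma \ref{index} a) we have $\ord\Delta=1$. The series $\Delta$ is the value at $p$ of an $sl_2$-invariant quartic polynomial on $U$. If $U=\C^2\oplus\C^2$, it is a multiple of the square of $\det(p_1,p_2)\in\C(\!(x)\!)$, which is impossible. So $U=Sym^3\C^2$. The equation $Jp=p$ says that
$$p=\sum_{i=0}^3a_i\,x^{j+is}\,u^{3-i}v^i$$
for some $j,s\in\C$, where $a_i=0$ unless $j+is\in\frac12+\Z$.

Then $\mu_f,\mu_h,\mu_e$ are multiples of $x^{2j+2s},x^{2j+3s},x^{2j+4s}$ respectively, and $\ord\Delta=1$ gives $2j+3s=1/2$. These three series lie in $\C[[x]]$. So $\mu_h=0$, $\mu_e\mu_f\ne0$, and both numbers $\frac12\pm s$ are non-negative integers. Hence $s=\pm1/2$, and using the Weyl group we may assume that $s=1/2$. Then $j=-1/2$ and $a_1=a_3=0$, so
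$$p=a_0\,x^{-1/2}u^3+a_2\,x^{1/2}uv^2.$$
Here $a_0a_2\ne0$ because $\mu_f\ne0$. The torus generated by $L_0$ and $h$ rescales $a_0$ and $a_2$ independently. We get the datum (II). $\blacksquare$

\medskip

{\it Proof of Corollary \ref{converse}.} If only copies of (I) occur, then 1) holds by Section 2.2. Condition 1) implies 2) and 3) by [KoSo], Sections 3.4 and 3.5.

Suppose that (II) occurs. Its Lie algebra has a proper non-zero ideal with zero centralizer, so 3) fails. By \eqref{cubic} we have $S_{0,3}(e,e,\cdot)=0$ and $S_{0,3}(e,\cdot,\cdot)\ne0$. This cannot happen for a sum of cubes of independent vectors, so 2) fails. $\blacksquare$

\section{Two examples and two questions}

\subsection{The hypotheses cannot be dropped}

\begin{exa}
Without (P) there are infinitely many irreducible infinite-dimensional quantum Airy structures. Let $W=\C(\!(z)\!)$ with $\omega(\phi,\psi)=Res\,\phi(-z)\psi(z)\,dz$. For $m\ge1$ let $\Gamma\subset\Z_{\ge0}$ be the monoid generated by $2$ and $2m+1$. Let $\g$ be topologically spanned by the skew operators
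$$z^{2i-1},\qquad z^{2i}(z\partial_z+i+\tfrac12),\qquad i\in\Gamma,$$
and put $p=z^{1-2m}$. For every integer $i$ exactly one of $i$ and $2m-1-i$ lies in $\Gamma$. Hence $\xi\mapsto\xi p$ is a bijection onto a Lagrangian lattice.

The operators $z^{-1}$, $z\partial_z+\frac12$ and $z^3$ already act irreducibly. For the monomial complement the cocycle in \eqref{cocycle} is zero, because the only negative degree in $\g$ is $-1$ and the degree $1$ is absent. The spectrum of $J$ determines $m$.
\end{exa}

\begin{exa}
Without (S) the Witt algebra itself carries other Airy structures. Take the module \eqref{densities} with $\nu=1/2$ and $\mu\in\frac12+\Z$, and put $p=w_{3/2}$. This is an Airy datum. The span of the $w_\mu$ with $\mu<0$ is an invariant Lagrangian complement to $T$. In this gauge $S_{g,n}=0$ for all $g\ge1$.
\end{exa}

\subsection{Questions}

The recursion (I) computes intersection numbers on the moduli spaces of curves.

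\begin{que}
What do the amplitudes of (II) count? Is its wave function a tau-function of an integrable hierarchy?
\end{que}

Our proof needs a summand which is neither discrete nor linearly compact. It says nothing about representations which have an invariant lattice.

\begin{que}
Does a simple Lie algebra of formal vector fields in two or more variables carry an Airy structure, necessarily reducible, with $S_{0,3}\ne0$?
\end{que}

\vspace{3mm}

{\bf References}

\vspace{2mm}

[ABCO] J. E. Andersen, G. Borot, L. Chekhov, N. Orantin, The ABCD of topological recursion, arXiv:1703.03307.

\vspace{2mm}

[BaDAKac] B. Bakalov, A. D'Andrea, V. Kac, Theory of finite pseudoalgebras, Adv. Math. 162 (2001), 1--140, arXiv:math/0007121.

\vspace{2mm}

[BBCCN] G. Borot, V. Bouchard, N. Chidambaram, T. Creutzig, D. Noshchenko, Higher Airy structures, $W$ algebras and topological recursion, arXiv:1812.08738.

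\vspace{2mm}

[BoKrSch] G. Borot, R. Kramer, Y. Sch\"uler, Higher Airy structures and topological recursion for singular spectral curves, arXiv:2010.03512.

\vspace{2mm}

[BrLaLe] D. Britten, M. Lau, F. Lemire, Weight modules for current algebras, arXiv:1411.3788.

\vspace{2mm}

[EynOr] B. Eynard, N. Orantin, Invariants of algebraic curves and topological expansion, arXiv:math-ph/0702045.

\vspace{2mm}

[FaKac] D. Fattori, V. Kac, Classification of finite simple Lie conformal superalgebras, arXiv:math-ph/0106002.

\vspace{2mm}

[Ga] D. Gaiotto, S-duality of boundary conditions and the Geometric Langlands program, arXiv:1609.09030.

\vspace{2mm}

[Gu] V. Guillemin, A Jordan--H\"older decomposition for a certain class of infinite dimensional Lie algebras, J. Differential Geom. 2 (1968), 313--345.

\vspace{2mm}

[HaRu] L. Hadasz, B. Ruba, Airy structures for semisimple Lie algebras, arXiv:1911.10453.

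\vspace{2mm}

[Hi] N. Hitchin, Spinors, Lagrangians and rank 2 Higgs bundles, arXiv:1605.06385.

\vspace{2mm}

[Ja] N. Jacobson, Une g\'en\'eralisation du th\'eor\`eme d'Engel, C. R. Acad. Sci. Paris 234 (1952), 579--581.

\vspace{2mm}

[Ko] M. Kontsevich, Intersection theory on the moduli space of curves and the matrix Airy function, Comm. Math. Phys. 147 (1992), 1--23.

\vspace{2mm}

[KoSo] M. Kontsevich, Y. Soibelman, Airy structures and symplectic geometry of topological recursion, arXiv:1701.09137.

\vspace{2mm}

[Kos] A. I. Kostrikin, Around Burnside, Springer, 1990.

\vspace{2mm}

[Ma] O. Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, Invent. Math. 107 (1992), 225--234.

\vspace{2mm}

[Wi] E. Witten, Two-dimensional gravity and intersection theory on moduli space, Surveys in Differential Geometry 1 (1991), 243--310.

\vspace{2mm}

[Wil] G. Willis, The structure of totally disconnected, locally compact groups, Math. Ann. 300 (1994), 341--363.

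\vspace{2mm}

[XuLu] Y. Xue, R. L\"u, Classification of simple bounded weight modules of the Lie algebra of vector fields on $\C^n$, arXiv:2001.04204.

\end{document}
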